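\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathscr E}
\newcommand{\cd}{\mathscr D}
\newcommand{\h}{\mathscr H}
\newcommand{\fM}{\mathfrak M}
\newcommand{\dg}{\mathfrak D}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\ri}{{\rm i}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\OL}{{\rm OL}}
\newcommand{\OLA}{{\rm OL}_{\rm A}}
\newcommand{\HL}{{\rm HL}}
\newcommand{\CA}{{\rm C}_{{\rm A},\infty}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\clos}{\operatorname{clos}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\ag}[1]{\|#1\|_{\rm Ag}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$\medskip}

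\begin{document}

\title[Commuting dissipative operators]{Commuting dissipative operators and
operator Lipschitz functions of several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the maximal class of analytic functions of $d$ variables that satisfy a
Lipschitz estimate on tuples of commuting maximal dissipative operators. We also
find the best constant and an integral representation. For $d=1$, Aleksandrov and
Peller proved that this class consists of the analytic functions that are operator
Lipschitz on the real line. We show that their description remains true for doubly
commuting tuples for every $d$, and that it fails for commuting pairs.
\end{abstract}

\maketitle

\section{\bf Introduction}

It has been known since the work of Farforovskaya \cite{F} that the Lipschitz
condition does not pass automatically from numbers to self-adjoint operators. A
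function $f$ on $\R^d$ is said to be {\it operator Lipschitz} if
\begin{equation}\label{lip}
\|f(L)-f(M)\|\le C\max_{1\le j\le d}\|L_j-M_j\|
\end{equation}
whenever $L=(L_1,\dots,L_d)$ and $M=(M_1,\dots,M_d)$ are tuples of commuting
bounded self-adjoint operators. The least such $C$ is denoted by $\|f\|_{\OL}$;
see the survey \cite{AP1}. Let $\C_+$ be the upper half-plane. We write
$\OLA(\C_+^d)$ for the set of functions that are analytic in $\C_+^d$, uniformly
continuous on $\clos\C_+^d$ and operator Lipschitz on $\R^d$.

Aleksandrov and Peller \cite{AP2} proved that for $d=1$ and $f\in\OLA(\C_+)$,
inequality \eqref{lip} holds with $C=\|f\|_{\OL}$ for all maximal dissipative
operators with bounded difference. They represented $f(L)-f(M)$ as a double
operator integral and treated quasicommutators as well. Their class is maximal.
Further results in one variable can be found in \cite{AP4} and \cite{AP5}.

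For pairs of commuting maximal dissipative operators, the strongest result that we
know of is in \cite{AP3}. It gives \eqref{lip} for $f$ in the analytic Besov class
$(B^1_{\infty,1})_+(\R^2)$; commuting contractions had been considered in
\cite{Pe}. The authors of \cite{AP3} note that they could not extend the method of
\cite{AP2} to pairs.

Our main goal is to determine the maximal class for every $d$. We prove in
\S\,\ref{suff} and \S\,\ref{nec} that \eqref{lip} holds for all tuples of
commuting maximal dissipative operators if and only if
\begin{equation}\label{dec}
f(z)-f(w)=\sum_{j=1}^d(z_j-w_j)\Phi_j(z,w),\qquad
\Phi_j(z,w)=\sum_{n\ge1}a_{jn}(z)b_{jn}(w),
\end{equation}
where $a=\{a_{jn}\}$ and $b=\{b_{jn}\}$ are {\it analytic} $\ell^2$-valued
functions on $\C_+^d$ of finite Schur--Agler norm. For $d\le2$ this norm is just
the supremum norm. The best constant in \eqref{lip} is exactly the infimum of the
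products of the norms of $a$ and $b$, and the same constant works for
quasicommutators. We denote this class of functions by $\HL(\C_+^d)$. The case
$d=1$ gives the theorems of \cite{AP2}.

The statement that one would most like to have is that
$\HL(\C_+^d)=\OLA(\C_+^d)$, as in one variable. In \S\,\ref{doubly} we show that
$\OLA(\C_+^d)$ is indeed the maximal class for {\it doubly commuting} tuples. The
proof also covers Schatten--von Neumann norms and general moduli of continuity.

In \S\,\ref{exam} we disprove that statement for commuting pairs. We consider the
functions
\begin{equation}\label{fc}
f_c(z_1,z_2)=\sum_{n\ge1}c_n\,
\frac{\big(e^{\ri\la_nz_1}-e^{\ri\la_nz_2}\big)^4}{4\la_n^3(z_1-z_2)^2},
\qquad\la_n=2^{n^3}.
\end{equation}
It turns out that $f_c$ is in the Besov class if and only if $c\in\ell^1$, and in
$\HL(\C_+^2)$ if and only if $c\in\ell^2$. On the other hand, $f_c$ is operator
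Lipschitz as soon as $c_n=O(n^{-\alpha})$ for some $\alpha>0$. Thus
$$
(B^1_{\infty,1})_+(\R^2)\subsetneq\HL(\C_+^2)\subsetneq\OLA(\C_+^2).
$$

The necessary background is collected in \S\,\ref{dis} and \S\,\ref{doi}.

Let us point out what changes in several variables. For $d=1$ the function
$\Phi_1$ is the divided difference of $f$, and so it is automatically analytic.
For $d\ge2$ the $\Phi_j$ are not determined by $f$. Our example has a
decomposition of type \eqref{dec} on $\R^2$, but it has no analytic one.

\section{\bf Commuting dissipative operators}\label{dis}

For the basic facts on maximal dissipative operators we refer to \cite{SNF} and
\cite[\S\,2]{AP2}. Hilbert spaces are assumed to be separable.

By a {\it commuting tuple} $L=(L_1,\dots,L_d)$ we mean a tuple of maximal
dissipative operators whose resolvents $(L_j+\ri I)^{-1}$ commute. It is {\it doubly
commuting} if, in addition, $(L_j+\ri I)^{-1}$ commutes with the adjoint of
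$(L_k+\ri I)^{-1}$ for $j\ne k$. Put
$$
\cd_L=\bigcap_j\cd_{L_j},\qquad\rho(z)=\prod_j(z_j+\ri)^{-1}.
$$
The operator $\rho(L)=\prod_j(L_j+\ri I)^{-1}$ is injective. Its range is dense and
is contained in $\cd_L$.

We call a commuting tuple {\it strict} if the $L_j$ are bounded and
$\im L_j\ge\delta I$ for some $\delta>0$. For such tuples the iterated Cauchy
integral defines $f(L)$ for every $f$ analytic in $\C_+^d$.

We reduce matters to strict tuples by the Yosida approximation. Let
$$
\omega_\e(\zeta)=\zeta(1-\ri\e\zeta)^{-1}+\ri\e,\qquad
L_j^\e=\omega_\e(L_j)=\frac\ri\e\big(I-(I-\ri\e L_j)^{-1}\big)+\ri\e I .
$$
The operators $(I-\ri\e L_j)^{-1}$ are contractions and tend strongly to $I$ as
$\e\to0$. Hence $L^\e$ is strict, and $L_j^\e v\to L_jv$ for $v\in\cd_L$. If $L$ is
doubly commuting, then so is $L^\e$.

Let $M$ be another commuting tuple and let $R$ be a bounded operator. We say that
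$X_j=L_jR-RM_j$ is bounded if $R\cd_{M_j}\subset\cd_{L_j}$ and $X_j$ is bounded on
$\cd_{M_j}$. We keep the notation $X_j$ for its extension to the whole space. In
this case the resolvent identity gives
\begin{equation}\label{res}
X_j^\e:=L_j^\e R-RM_j^\e=(I-\ri\e L_j)^{-1}X_j(I-\ri\e M_j)^{-1}.
\end{equation}

For $f$ analytic in $\C_+^d$, we define
\begin{equation}\label{def}
f(L)v=\lim_{\e\to0}f(L^\e)v,\qquad v\in\cd_L,
\end{equation}
provided that the limit exists for all $v\in\cd_L$.

Let us compare this with the usual definition. We call $L$ {\it dilatable} if the
Cayley transforms of the $L_j$ have a commuting unitary dilation. This is so if
$d\le2$, by the theorems of Sz.-Nagy and Ando, and also if $L$ is doubly commuting
\cite[Ch.~I, \S\S\,4, 6, 9]{SNF}. Let $\CA$ be the algebra of bounded continuous
functions on $\clos\C_+^d$ that are analytic in $\C_+^d$. A dilation produces a
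semi-spectral measure $\E_L$ on $\R^d$ and a multiplicative functional calculus
$$
g(L)=\int_{\R^d}g\,d\E_L,\qquad\|g(L)\|\le\|g\|_\infty,\qquad g\in\CA.
$$
See \cite[\S\,3]{AP3}; the construction given there for pairs applies to every
dilatable tuple. Bounded pointwise convergence on $\R^d$ implies strong convergence
of the corresponding operators. Also, $f(L^\e)=(f\circ\omega_\e)(L)$, where
$\omega_\e$ acts on each coordinate. For $\delta>0$ we put
$f_\delta(z)=f(z_1+\ri\delta,\dots,z_d+\ri\delta)$.

\begin{lem}\label{calc}
Let $L$ be dilatable, and let $f$ be analytic in $\C_+^d$ and uniformly continuous
on $\clos\C_+^d$. Then the limit \eqref{def} exists and
\begin{equation}\label{rho}
\rho(L)f(L)v=(\rho f)(L)v,\qquad v\in\cd_L.
\end{equation}
\end{lem}

\Pf Suppose first that $f$ is Lipschitz. Then
$f(z)-f(w)=\sum_j(z_j-w_j)g_j(z,w)$ with the bounded analytic functions
$g_j(z,w)=\int_0^1(\partial_jf)(w+r(z-w))\,dr$. Therefore
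$$
\|f(L^\e)v-f(L^{\e'})v\|\le\const\sum_j\|L_j^\e v-L_j^{\e'}v\|,
$$
and the limit exists. In general, the functions $f_\delta$ are Lipschitz by Cauchy's
estimates and tend to $f$ uniformly. Since
$\|(f-f_\delta)(L^\e)\|\le\|f-f_\delta\|_\infty$, the limit exists for $f$ too.
Finally, $|f(z)|\le\const(1+|z|)$, and so $\rho\cdot(f\circ\omega_\e)\to\rho f$
boundedly and pointwise. This gives \eqref{rho}. \bl

Thus on $\cd_L$ our $f(L)$ coincides with the operator $\rho(L)^{-1}(\rho f)(L)$
used in \cite{AP2} and \cite{AP3}.

\section{\bf Double operator integrals and the class $\HL$}\label{doi}

We shall often use the elementary inequality
\begin{equation}\label{rc}
\Big\|\sum_nA_nY_nB_n\Big\|\le\Big\|\sum_nA_nA_n^*\Big\|^{1/2}\,
\sup_n\|Y_n\|\;\Big\|\sum_nB_n^*B_n\Big\|^{1/2}.
\end{equation}

Let $\fM$ be the space of functions $\Phi(x,y)=\sum_na_n(x)b_n(y)$ on
$\R^d\times\R^d$ with bounded Borel $\ell^2$-valued functions $\{a_n\}$ and
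$\{b_n\}$. Any other separable Hilbert space can be used in place of $\ell^2$. For
semi-spectral measures $\E_1$, $\E_2$ and a bounded operator $X$, one puts
$$
\iint\Phi\,d\E_1\,X\,d\E_2=\sum_n\Big(\int a_n\,d\E_1\Big)X\Big(\int b_n\,d\E_2\Big).
$$
The series converges weakly, its sum depends only on $\Phi$ and not on the
representation, and its norm is at most $\const(\Phi)\|X\|$; see
\cite[\S\,3]{AP2} and \cite[\S\,5]{AP3}. The following standard fact is a
consequence.

\medskip
{\it If $f(x)-f(y)=\sum_j(x_j-y_j)\Phi_j(x,y)$ on $\R^d\times\R^d$ with
$\Phi_j\in\fM$, then $f$ is operator Lipschitz.}
\medskip

Indeed, let $A$ and $B$ be tuples of commuting bounded self-adjoint operators.
Integrating the identity with respect to their joint spectral measures, we get
$f(A)-f(B)=\sum_j\iint\Phi_j\,dE_A\,(A_j-B_j)\,dE_B$.

The {\it Schur--Agler norm} (cf. \cite{Ag}) of a countable family $a=\{a_n\}$ of
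functions analytic in $\C_+^d$ is defined by
$$
\ag a^2=\sup\Big\{\Big\|\sum_na_n(L)^*a_n(L)\Big\|:~L\text{ is a strict tuple}\Big\}.
$$
The transpose of a strict tuple is strict, and so we also have
$\|\sum_na_n(L)a_n(L)^*\|\le\ag a^2$. Taking scalar tuples, we see that
$\sum_n|a_n(z)|^2\le\ag a^2$. For $d\le2$ all tuples are dilatable, whence
\begin{equation}\label{ando}
\ag a^2=\sup_{z\in\C_+^d}\sum_n|a_n(z)|^2,\qquad d\le2.
\end{equation}

\medskip
{\bf Definition.} A function $f$ analytic in $\C_+^d$ belongs to $\HL(\C_+^d)$ if
\eqref{dec} holds on $\C_+^d\times\C_+^d$ for some analytic families
$a=\{a_{jn}\}_{j,n}$ and $b=\{b_{jn}\}_{j,n}$ of finite Schur--Agler norm. We put
$\|f\|_{\HL}=\inf\ag a\ag b$, where the infimum is over all such representations.
\medskip

Functions in $\HL(\C_+^d)$ are Lipschitz, and so they extend to $\clos\C_+^d$.

\section{\bf The integral representation and commutator Lipschitz estimates}
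\label{suff}

In the following theorem $d$ is arbitrary and no dilation is assumed to exist.

\begin{thm}\label{est}
Let $f\in\HL(\C_+^d)$. Then the limit \eqref{def} exists for every commuting tuple.
If $L$ and $M$ are commuting tuples, $R$ is a bounded operator and the operators
$X_j=L_jR-RM_j$ are bounded, then
$$
\|f(L)R-Rf(M)\|\le\|f\|_{\HL}\max_j\|L_jR-RM_j\|,
$$
where the operator on the left is considered on $\cd_M$. In particular,
\eqref{lip} holds with $C=\|f\|_{\HL}$.
\end{thm}

\Pf Fix a representation \eqref{dec}. The series in it have uniformly bounded
partial sums, and so they converge locally uniformly by Vitali's theorem.

Suppose first that $L$ and $M$ are strict. Left multiplications by the $L_j$ and
right multiplications by the $M_j$ are $2d$ commuting operators with spectra in
$\C_+$. We substitute them in \eqref{dec} and apply the result to $R$. This gives
\begin{equation}\label{ser}
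f(L)R-Rf(M)=\sum_{j,n}a_{jn}(L)(L_jR-RM_j)b_{jn}(M).
\end{equation}

Now let $L$ be arbitrary. We apply \eqref{ser} to $L^\e$ and $L^{\e'}$ with $R=I$.
Since $L_j^\e-L_j^{\e'}$ commutes with $b_{jn}(L^{\e'})$, we obtain
$$
\|f(L^\e)v-f(L^{\e'})v\|\le\ag a\ag b
\Big(\sum_j\|L_j^\e v-L_j^{\e'}v\|^2\Big)^{1/2}.
$$
Hence the limit \eqref{def} exists. Finally, by \eqref{ser}, \eqref{rc} and
\eqref{res},
$$
\|f(L^\e)R-Rf(M^\e)\|\le\ag a\ag b\max_j\|X_j^\e\|\le\ag a\ag b\max_j\|X_j\|.
$$
Since $R\cd_M\subset\cd_L$, we can let $\e\to0$ on every vector of $\cd_M$. \bl

\begin{thm}\label{int}
Under the hypotheses of Theorem \ref{est}, suppose that $L$ and $M$ are dilatable
(this is automatic for $d\le2$) and that the functions $a_{jn}$, $b_{jn}$ in
\eqref{dec} belong to $\CA$. Then on $\cd_M$,
\begin{equation}\label{form}
f(L)R-Rf(M)=\sum_{j=1}^d\;\iint\limits_{\R^d\times\R^d}
\Phi_j(x,y)\,d\E_L(x)\,(L_jR-RM_j)\,d\E_M(y).
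\end{equation}
\end{thm}

\Pf As in \cite{AP2}, we multiply by resolvents on both sides. The
$\ell^2$-valued functions $a$ and $b$ are weakly continuous on $\clos\C_+^d$.
Letting first $z\to x$ and then $w\to y$, we see that \eqref{dec} holds on
$\R^d\times\R^d$. Multiply it by $\rho(x)\rho(y)$ and integrate against
$d\E_L(x)\,R\,d\E_M(y)$. We obtain
\begin{multline*}
(\rho f)(L)R\rho(M)-\rho(L)R(\rho f)(M)\\
=\sum_{j,n}a_{jn}(L)\big[(z_j\rho)(L)R\rho(M)-\rho(L)R(z_j\rho)(M)\big]b_{jn}(M).
\end{multline*}
The range of $R\rho(M)$ lies in $\cd_L$, and so the bracket equals
$\rho(L)X_j\rho(M)$. Thus the right-hand side is $\rho(L)Q\rho(M)$, where $Q$ is
the right-hand side of \eqref{form}.

By \eqref{rho} and the injectivity of $\rho(M)$, we have
$f(M)\rho(M)=(\rho f)(M)$. Using \eqref{rho} for $L$, we find that the left-hand
side is $\rho(L)\big(f(L)R-Rf(M)\big)\rho(M)$. It remains to recall that $\rho(L)$
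is injective, that $\rho(M)$ has dense range, and that both sides of \eqref{form}
are bounded. \bl

{\bf Remark.} For an arbitrary $f\in\HL(\C_+^d)$, Theorem \ref{int} applies to
$f_\delta$, and $f_\delta\to f$ uniformly. So $f(L)R-Rf(M)$ is the norm limit of the
integrals \eqref{form} with both arguments of $\Phi_j$ shifted by
$(\ri\delta,\dots,\ri\delta)$.

If $d=1$ and $f\in\OLA(\C_+)$, then there is a representation \eqref{dec} with
$a_{1n},b_{1n}\in\CA$ and $\ag a\ag b=\|f\|_{\OL}$; see \cite[Theorem 3.9.6]{AP1}
and \cite[\S\,3]{AP2}. Hence Theorems \ref{est} and \ref{int} contain Theorems
4.2, 4.3, 5.2 and 5.3 of \cite{AP2}.

\section{\bf The maximality of the class $\HL$}\label{nec}

The next theorem shows that neither the class nor the constant in Theorem
\ref{est} can be improved. Its proof is a separation argument of the kind used for
the Haagerup norm (see \cite{Pi}) and for the Schur--Agler class (see \cite{Ag} and
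\cite{HW}). We use the following form of Ky Fan's lemma \cite[9.10]{DJT}.

\medskip
{\it Let $\mathcal F$ be a convex set of continuous affine real functions on a
compact convex set. If each of them is nonnegative at some point, then all of them
are nonnegative at one common point.}

\begin{thm}\label{max}
Let $f$ be analytic in $\C_+^d$ and let $C>0$. Suppose that \eqref{lip} holds for
all strict tuples $L$ and $M$. Then $f\in\HL(\C_+^d)$ and $\|f\|_{\HL}\le C$.
\end{thm}

\Pf {\it Step 1. Quasicommutators.} Let $L$ and $M$ be strict tuples, possibly on
different spaces, and let $R$ be a bounded operator between these spaces. Put
$S=\left(\begin{smallmatrix}I&\tau R\\0&I\end{smallmatrix}\right)$. Then
$$
S^{-1}(L_j\oplus M_j)S=\begin{pmatrix}L_j&\tau(L_jR-RM_j)\\0&M_j\end{pmatrix}.
$$
For small $\tau>0$ this tuple is strict. Applying \eqref{lip} to it and to
$L\oplus M$, we get
\begin{equation}\label{qc}
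\|f(L)R-Rf(M)\|\le C\max_j\|L_jR-RM_j\|.
\end{equation}

{\it Step 2. An approximate decomposition.} Fix $r>1$ and put $c=r+1/r$. Let $K$ be
the closed polydisk $\{z:\max_j|z_j-\ri c|\le r\}$, and let $\mathcal T_r$ be the
class of commuting tuples with $\max_j\|L_j-\ri cI\|\le r$. Such tuples are strict.
If $L$ is strict with $\im L_j\ge\delta I$, then
$$
\|L_j-\ri cI\|^2\le\|L_j\|^2-2c\delta+c^2,
$$
and so $L\in\mathcal T_r$ for all large $r$.

Let $\Sigma$ be the set of nonnegative Hermitian quadratic forms $\sigma$ on the
analytic polynomials such that
$$
\sigma(1)\le1,\qquad\sigma\big((z_j-\ri c)\psi\big)\le r^2\sigma(\psi)
\quad\text{for all }\psi\text{ and }j.
$$
This set is convex, and it is compact in the topology of pointwise convergence. It
contains the forms $\psi\mapsto\|\psi(L)v\|^2$ with $L\in\mathcal T_r$ and
$\|v\|\le1$. In particular, it contains $\psi\mapsto\int|\psi|^2d\mu$ for every
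probability measure $\mu$ on $K$.

For a finite family $a$ of polynomials, put
$[a]^2=\max_{\sigma\in\Sigma}\sum\sigma(a_{jn})$. Let $\mathcal C$ be the set of
finite sums
$$
\sum_{j,n}(z_j-w_j)a_{jn}(z)b_{jn}(w),\qquad[a]\le1,\quad[b]\le1.
$$
It is convex and balanced. We claim that the function $F(z,w)=f(z)-f(w)$ lies in
the closure of $C\cdot\mathcal C$ in the uniform norm on $K\times K$.

Suppose that it does not. Then there is a complex measure $m$ on $K\times K$ such
that $|\int G\,dm|\le1$ for $G\in\mathcal C$, while $|\int F\,dm|>C$. Put
$$
m_j(\phi,\psi)=\int(z_j-w_j)\phi(z)\psi(w)\,dm.
$$
Then $\sum|m_j(a_{jn},b_{jn})|\le[a][b]\le\frac12([a]^2+[b]^2)$ for all finite
families. Hence each of the affine functions
$$
(\sigma,\sigma')\mapsto
\frac12\sum_{j,n}\big(\sigma(a_{jn})+\sigma'(b_{jn})\big)-\sum_{j,n}|m_j(a_{jn},b_{jn})|
$$
is nonnegative somewhere on $\Sigma\times\Sigma$. These functions form a convex
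cone, and so all of them are nonnegative at some point $(\sigma,\sigma')$. Taking
one-element families and rescaling them, we obtain
\begin{equation}\label{mj}
|m_j(\phi,\psi)|^2\le\sigma(\phi)\sigma'(\psi),\qquad1\le j\le d.
\end{equation}

Let $\mu$ and $\nu$ be the marginals of $|m|/\|m\|$, and let $\tau>0$. Let $\h_1$
and $\h_2$ be the Hilbert spaces generated by the polynomials with the forms
$$
\sigma(\phi)+\tau\int|\phi|^2d\mu\quad\text{and}\quad
\sigma'(\psi)+\tau\int|\psi|^2d\nu.
$$
By the Cauchy--Schwarz inequality, the formula
$\langle R\psi,\phi\rangle=\int\phi(z)\psi(w)\,dm$ defines a bounded operator $R$
from $\h_2$ to the Banach dual of $\h_1$. Let $M_j$ be multiplication by $w_j$ on
$\h_2$, and let $L_j$ be the Banach adjoint of multiplication by $z_j$ on $\h_1$.
Then $L,M\in\mathcal T_r$ and
$$
\langle(L_jR-RM_j)\psi,\phi\rangle=m_j(\phi,\psi).
$$
By \eqref{mj}, $\|L_jR-RM_j\|\le1$. The Taylor series of $f$ at the center of $K$
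converges absolutely on $K$, and so \eqref{qc} yields
$$
\Big|\int F\,dm\Big|=\big|\langle(f(L)R-Rf(M))1,1\rangle\big|\le C(1+\tau).
$$
For small $\tau$ this is a contradiction, which proves the claim.

{\it Step 3. Passage to the limit.} For $r=2,3,\dots$, Step 2 gives families
$a^{(r)}$ and $b^{(r)}$ that satisfy \eqref{dec} on $K\times K$ with error at most
$1/r$, and
\begin{equation}\label{bd}
\sum_{j,n}\|a^{(r)}_{jn}(L)v\|^2\le C\|v\|^2,\qquad
\sum_{j,n}\|b^{(r)}_{jn}(L)v\|^2\le C\|v\|^2,\qquad L\in\mathcal T_r.
\end{equation}
For each $j$, consider the vectors $\{a^{(r)}_{jn}(z)\}_n$ and
$\{\overline{b^{(r)}_{jn}(w)}\}_n$ in $\ell^2$. Their mutual inner products are
analytic or antianalytic in each argument. By \eqref{bd}, they are bounded by $C$ on
any given compact set for large $r$. By Montel's theorem, they converge locally
uniformly along a subsequence.

The limit is a continuous positive semidefinite kernel. Hence it consists of the
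inner products of some vectors $\alpha_j(z)$ and $\beta_j(w)$ that span a separable
Hilbert space. Let $\{e_n\}$ be an orthonormal basis of this space. Put
$a_{jn}(z)=(\alpha_j(z),e_n)$ and $b_{jn}(w)=(e_n,\beta_j(w))$. These functions are
analytic, and \eqref{dec} holds.

For a strict tuple $L$, the sum $\sum_{j,n}\|a_{jn}(L)v\|^2$ is expressed by Cauchy
integrals of the kernel $\sum_j(\alpha_j(z),\alpha_j(z'))$. So it is the limit of
the corresponding sums in \eqref{bd}. Thus $\ag a^2\le C$, and in the same way
$\ag b^2\le C$. \bl

\section{\bf Doubly commuting dissipative operators}\label{doubly}

In this section we transfer estimates from self-adjoint tuples by the maximum
principle in an auxiliary parameter, in the spirit of Nelson's proof of von
Neumann's inequality \cite{Ne}. We write $\|\cdot\|_p$ for the norm of the
Schatten--von Neumann class $\bS_p$. By $\bS_\infty$ we mean the space of all
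bounded operators.

\begin{thm}\label{dc}
Let $f$ be analytic in $\C_+^d$ and uniformly continuous on $\clos\C_+^d$, and let
$1\le p\le\infty$. Let $\Omega$ be a nondecreasing function on $[0,\infty)$ such
that $\Omega(\la s)\le\la\Omega(s)$ for $\la\ge1$. Suppose that
$$
\|f(A)-f(B)\|_p\le\Omega\big(\max_j\|A_j-B_j\|_p\big)
$$
for all tuples $A$, $B$ of commuting bounded self-adjoint operators with
$A_j-B_j\in\bS_p$. Then
$$
\|f(L)-f(M)\|_p\le2\,\Omega\big(\max_j\|L_j-M_j\|_p\big)
$$
for all doubly commuting tuples $L$, $M$ with $L_j-M_j\in\bS_p$.
\end{thm}

\Pf By \eqref{def}, \eqref{res} and the lower semicontinuity of $\|\cdot\|_p$, we
may assume that $L$ and $M$ are strict. Put $s=\max_j\|L_j-M_j\|_p$ and
$$
L_j(\zeta)=\re L_j+\zeta\im L_j,\qquad M_j(\zeta)=\re M_j+\zeta\im M_j.
$$
For $\im\zeta\ge0$ these are doubly commuting tuples of bounded dissipative
operators. They are self-adjoint for real $\zeta$, and they equal $L$ and $M$ at
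$\zeta=\ri$.

Let $F(\zeta)=f(L(\zeta))-f(M(\zeta))$. If we replace $f$ with $f_\delta$, we get a
function analytic near $\clos\C_+$, and these functions tend to $F$ uniformly. So
$F$ is analytic in $\C_+$ and continuous on $\clos\C_+$. By \eqref{rho}, it grows at
most polynomially. For real $\zeta$,
$$
L_j(\zeta)-M_j(\zeta)=\re\big((1-\ri\zeta)(L_j-M_j)\big),
$$
whence $\|F(\zeta)\|_p\le\Omega(|1-\ri\zeta|s)\le|1-\ri\zeta|\,\Omega(s)$.

Let $Y$ be a finite rank operator with $\|Y\|_{p'}\le1$, where $1/p+1/p'=1$. By the
Phragm\'en--Lindel\"of principle, the function
$(1-\ri\zeta)^{-1}\operatorname{trace}(F(\zeta)Y)$ is bounded by $\Omega(s)$ in
$\C_+$. It remains to put $\zeta=\ri$. \bl

\begin{cor}\label{cor}
Let $f$ be analytic in $\C_+^d$ and uniformly continuous on $\clos\C_+^d$.

{\rm(i)} Inequality \eqref{lip} holds for all doubly commuting tuples with bounded
differences if and only if $f\in\OLA(\C_+^d)$. The best constant lies between
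$\|f\|_{\OL}$ and $2\|f\|_{\OL}$.

{\rm(ii)} If $f$ is Lipschitz and $1<p<\infty$, then for doubly commuting tuples,
$$
\|f(L)-f(M)\|_p\le c_{p,d}\|f\|_{\rm Lip}\max_j\|L_j-M_j\|_p.
$$
\end{cor}

\Pf Commuting self-adjoint tuples are doubly commuting, and so (i) follows from
Theorem \ref{dc}. The inequality in (ii) holds for commuting self-adjoint tuples and
all Lipschitz functions on $\R^d$ by \cite{KPSS} (see also \cite{CMPS}). We apply
Theorem \ref{dc} again. \bl

For a single contraction, the analog of (ii) was obtained in \cite{KS} and
\cite{KPSS}. We do not know whether the factor $2$ in (i) is needed for $d\ge2$, or
whether (ii) extends to all commuting pairs.

\section{\bf Operator Lipschitzness is not sufficient for commuting pairs}
\label{exam}

Here $d=2$. We use the coordinates $u=z_1-z_2$ and $t=z_1+z_2$, and we write $(v,s)$
for the same coordinates of a second point. The domain $\C_+^2$ is given by
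$\im t>|\im u|$. Put
$$
q(\xi)=\frac{1-\cos\xi}\xi=\int_0^1\sin r\xi\,dr,\qquad
\f(z)=e^{\ri t}q(u),\qquad\f_n(z)=\f(\la_nz),
$$
where $\la_n=2^{n^3}$. Then
\begin{equation}\label{exp}
\f(z)=\frac1{2\ri}\int_0^1\big(e^{\ri((1+r)z_1+(1-r)z_2)}
-e^{\ri((1-r)z_1+(1+r)z_2)}\big)\,dr,
\end{equation}
and so $|\f|\le1$ on $\clos\C_+^2$. The function \eqref{fc} can be written as
$$
f_c=\sum_{n\ge1}\frac{c_n}{\la_n}\f_n^2
=\sum_{n\ge1}\frac{c_n}{\la_n}e^{2\ri\la_nt}q(\la_nu)^2.
$$
For a bounded sequence $c$, it is analytic in $\C_+^2$ and uniformly continuous on
$\clos\C_+^2$. Let $\kappa(\xi)=\min\{|\xi|,|\xi|^{-1}\}$. For real $\xi$ and $u$ we
have
\begin{equation}\label{kap}
|q(\xi)|\le2\kappa(\xi),\qquad\sum_n\kappa(\la_nu)\le4,\qquad\sum_nq(\la_nu)^2\le16.
\end{equation}

\begin{thm}\label{ex}
Let $c=\{c_n\}$ be a bounded sequence.

{\rm(i)} $f_c\in(B^1_{\infty,1})_+(\R^2)$ if and only if $c\in\ell^1$.

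{\rm(ii)} $f_c\in\HL(\C_+^2)$ if and only if $c\in\ell^2$.

{\rm(iii)} If $c_n=O(n^{-\alpha})$ for some $\alpha>0$, then $f_c\in\OLA(\C_+^2)$.
\end{thm}

For (iii) we need a lemma based on the classical Rademacher--Menshov decomposition.

\begin{lem}\label{tri}
If $c_n=O(n^{-\alpha})$ with $\alpha>0$, then there are bounded families of vectors
$\{P_k\}_{0\le k\le\infty}$ and $\{Q_n\}_{n\ge1}$ in $\ell^2$ such that
$(P_k,Q_n)=c_n\mathbf 1_{n\le k}$.
\end{lem}

\Pf For integers $i,l\in[0,2^{m+1})$ we have
$$
\mathbf 1_{i<l}=\sum_J\mathbf 1_{J^-}(i)\mathbf 1_{J^+}(l),
$$
where $J$ runs over the dyadic subintervals of length at least $2$, with left half
$J^-$ and right half $J^+$. Each integer lies in $m+1$ such intervals.

Consider the block $2^m\le n<2^{m+1}$. We may replace $k$ with the nearest integer
in $[2^m-1,2^{m+1}-1]$, and $n\le k$ means that $n-1<k$. So on this block
$c_n\mathbf 1_{n\le k}$ is an inner product of vectors whose squared norms are
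$O\big((m+1)2^{-\alpha m}\big)$. It remains to take the orthogonal sum over $m$. \bl

{\bf Proof of Theorem \ref{ex}.} We may assume that $|c_n|\le1$. Put $f=f_c$.

(i) By \eqref{exp}, the Fourier transform of $\f_n^2$ is supported on the segment
$\{\xi_1,\xi_2\ge0,~\xi_1+\xi_2=4\la_n\}$. The norm $\|\f_n^2\|_\infty$ does not
depend on $n$. Hence the Besov seminorm of $f$ is comparable to $\sum|c_n|$.

\medskip

(iii) Let $x=(u,t)$ and $y=(v,s)$ be real points. Let $\dg q$ be the divided
difference of $q$, and put $\gamma_n(y)=e^{2\ri\la_ns}q(\la_nv)$. A direct
computation gives
$$
f(x)-f(y)=(u-v)\big(\Psi(x,y)+\Psi(y,x)\big)+(t-s)\Xi(x,y),
$$
where
\begin{align*}
\Psi(x,y)&=\sum_nc_n(\dg q)(\la_nu,\la_nv)\gamma_n(y),\\
\Xi(x,y)&=2\ri\sum_nc_n\int_0^1q(\la_nu)e^{2\ri\la_n\sigma t}\,
q(\la_nv)e^{2\ri\la_n(1-\sigma)s}\,d\sigma.
\end{align*}
By \S\,\ref{doi}, it suffices to show that $\Xi$ and $\Psi$ belong to $\fM$. For
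$\Xi$ this follows from \eqref{kap}, with the Hilbert space
$\bigoplus_nL^2(0,1)$.

To treat $\Psi$, we use the identity
$$
\frac{\sin r\xi-\sin r\eta}{\xi-\eta}
=\int_0^r\cos\big((r-\sigma)\xi+\sigma\eta\big)\,d\sigma.
$$
It implies that
$$
(\dg q)(\xi,\eta)=\int_0^1\re\big(h_\xi(\sigma)e^{\ri\sigma\eta}\big)\,d\sigma,
\qquad h_\xi(\sigma)=\int_0^{1-\sigma}e^{\ri r\xi}\,dr.
$$
We have $|h_\xi-h_0|\le|\xi|/2$ and $|h_\xi|\le2/|\xi|$. Thus
$h_\xi=\mathbf 1_{|\xi|\le1}h_0+g_\xi$ with $|g_\xi|\le2\kappa(\xi)$.

The contribution of $g_\xi$ to $\Psi$ belongs to $\fM$, because the sums
$\sum_n\kappa(\la_nu)^2$ and $\sum_n|\gamma_n(y)|^2$ are bounded. The remaining part
of $\Psi$ is
$$
\sum_nc_n\mathbf 1_{n\le k(u)}\widetilde\gamma_n(y)
=\Big(P_{k(u)},\sum_n\overline{\widetilde\gamma_n(y)}\,Q_n\Big).
$$
Here $k(u)$ is the number of indices $n$ with $\la_n|u|\le1$,
$\widetilde\gamma_n(y)=(\dg q)(0,\la_nv)\gamma_n(y)$, and $P_k$, $Q_n$ come from
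Lemma \ref{tri}. By \eqref{kap}, $\sum_n|\widetilde\gamma_n(y)|\le8$. So this part
belongs to $\fM$ as well.

\medskip

(ii) {\it Sufficiency.} Let $L$ and $M$ be strict pairs and let
$\delta=\max_j\|L_j-M_j\|$. Duhamel's formula gives
$$
\big\|e^{\ri(\xi_1L_1+\xi_2L_2)}-e^{\ri(\xi_1M_1+\xi_2M_2)}\big\|
\le(\xi_1+\xi_2)\delta,\qquad\xi_1,\xi_2\ge0.
$$
By \eqref{exp}, the operators $Y_n=\la_n^{-1}(\f_n(L)-\f_n(M))$ satisfy
$\|Y_n\|\le2\delta$. By \eqref{kap} and Poisson's formula, $\sum|\f_n|^2\le16$ in
$\C_+^2$, and so $\ag{\{\f_n\}}\le4$ by \eqref{ando}. Now
$$
f(L)-f(M)=\sum_nc_n\big(\f_n(L)Y_n+Y_n\f_n(M)\big).
$$
By \eqref{rc}, the norm of this operator is at most $16\|c\|_{\ell^2}\delta$. Hence
$f\in\HL(\C_+^2)$ by Theorem \ref{max}.

\medskip

{\it Necessity.} Suppose that $f\in\HL(\C_+^2)$. In our coordinates \eqref{dec}
takes the form
\begin{equation}\label{ut}
f(u,t)-f(v,s)=(u-v)\langle a(u,t),b(v,s)\rangle+(t-s)\Theta(u,t,v,s).
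\end{equation}
Here $\langle\cdot,\cdot\rangle$ is the bilinear pairing on $\ell^2$, the function
$b$ is analytic, $\|b\|\le1$, $\|a\|\le K$ and $|\Theta|\le K$ for some $K$. We are
going to show that each $c_n$ forces $b$ to vary on the diagonal $z_1=z_2$, and that
these variations are square summable.

{\it Step 1. Test points.} Let $n\ge8$. Put
$$
u_n=\frac\pi{\la_n},\qquad\eta_n=\frac1{n\la_n},\qquad v_k=2^{-k},\qquad
I_n=\{k\in\mathbb Z:(n-1)^3+n\le k\le n^3-n\}.
$$
Then $|I_n|\ge n^2$, and for $k\in I_n$,
\begin{equation}\label{sc}
\la_{n-1}v_k\le2^{-n},\qquad\la_nv_k\ge2^n,\qquad\eta_n\le v_k/n\le\eta_{n-1}.
\end{equation}
For real $u$ and $\im t>0$, the $m$th term of the series for $f(u,t)$ has modulus
at most $4|u|\kappa(\la_mu)$. Since $q(\pi)=2/\pi$, it follows that
\begin{gather*}
|f(u_n,\tau+\ri\eta_n)|=u_n\big(4\pi^{-3}e^{-2/n}|c_n|+O(2^{-n})\big),\\
f(v_k,\tau+\ri v_k/n)=O(2^{-n}v_k),
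\end{gather*}
uniformly in $\tau\in\R$ and $k\in I_n$. Also, $f(0,s)=0$.

Put $a_n(\tau)=a(u_n,\tau+\ri\eta_n)$ and apply \eqref{ut} with
$(u,t)=(u_n,\tau+\ri\eta_n)$. Taking $(v,s)=(0,\tau+\ri\eta_n)$, we get
\begin{equation}\label{big}
|\langle a_n(\tau),b(0,\tau+\ri\eta_n)\rangle|\ge|c_n|/10-O(2^{-n}).
\end{equation}
Next take $(v,s)=(v_k,\tau+\ri v_k/n)$ with $k\in I_n$. Then $u_n\le\pi2^{-n}v_k$,
$|u_n-v_k|\ge v_k/2$ and $|t-s|\le v_k/n$. Therefore
\begin{equation}\label{small}
|\langle a_n(\tau),b(v_k,\tau+\ri v_k/n)\rangle|=O(1/n).
\end{equation}

{\it Step 2. Passage to the Hardy space.} Consider the $\ell^2$-valued Hardy space
$H^2(\C_+)$ with the norm $\|g\|^2=\frac1\pi\int_\R\|g(\tau)\|^2d\tau$. For real
$v$, the function
$$
B_v(s)=\frac{b(v,s)}{s+\ri}
$$
lies in its unit ball. Let $(S_\eta g)(s)=g(s+\ri\eta)$. By the Paley--Wiener
theorem, the Fourier transform turns $S_\eta$ into multiplication by $e^{-\eta\xi}$
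on $(0,\infty)$. In particular, the $S_\eta$ are commuting self-adjoint
contractions. Put
$$
G_n=S_{\eta_n}B_0-\frac1{|I_n|}\sum_{k\in I_n}S_{v_k/n}B_{v_k}.
$$
By \eqref{big} and \eqref{small},
$$
K\|G_n(\tau)\|\ge|\langle a_n(\tau),G_n(\tau)\rangle|
\ge\frac{|c_n|/20-O(1/n)}{|\tau+\ri|},\qquad\tau\in\R.
$$
Hence $|c_n|\le20K\|G_n\|+O(1/n)$. It remains to prove that
$\sum\|G_n\|^2<\infty$.

{\it Step 3. Almost orthogonality.} We have $G_n=G_n'-G_n''$, where
$$
G_n'=\frac1{|I_n|}\sum_{k\in I_n}(S_{\eta_n}-S_{v_k/n})B_0,\qquad
G_n''=\frac1{|I_n|}\sum_{k\in I_n}D_k,
$$
and $D_k=S_{v_k/n}(B_{v_k}-B_0)$. By \eqref{sc}, the multiplier that produces $G_n'$
from $B_0$ lies between $0$ and $e^{-\eta_n\xi}-e^{-\eta_{n-1}\xi}$. The sum of
these differences over $n$ is at most $1$. So $\sum\|G_n'\|^2\le\|B_0\|^2\le1$.

If $\im s=\eta$, then the function $v\mapsto b(v,s)$ is analytic in the disk
$|v|<\eta$. By the Schwarz lemma,
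$$
\|S_\eta(B_v-B_0)\|\le2\min\{1,|v|/\eta\},\qquad v\in\R.
$$
Therefore, for $k\le l$ in $I_n$,
$$
|(D_k,D_l)|=\big|\big(S_{v_l/n}(B_{v_k}-B_0),\,S_{v_k/n}(B_{v_l}-B_0)\big)\big|
\le4\min\{1,n2^{k-l}\}.
$$
It follows that
$$
\|G_n''\|^2\le\frac8{|I_n|}\sum_{l\ge0}\min\{1,n2^{-l}\}\le\frac{8(\log_2n+3)}{n^2}.
$$
This sequence is summable, and so $c\in\ell^2$. \bl

\begin{cor}
We have $(B^1_{\infty,1})_+(\R^2)\subsetneq\HL(\C_+^2)\subsetneq\OLA(\C_+^2)$. For
$c_n=n^{-1/2}$, the function \eqref{fc} satisfies \eqref{lip} for all doubly
commuting pairs. It does not satisfy \eqref{lip} with any constant for pairs of
commuting bounded dissipative operators.
\end{cor}

\Pf By the main theorem of \cite{AP3}, functions in $(B^1_{\infty,1})_+(\R^2)$
satisfy \eqref{lip} for commuting pairs. So the first inclusion follows from Theorem
\ref{max}. The second follows from Theorem \ref{est}. By Theorem \ref{ex}, the
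sequences $c_n=1/n$ and $c_n=n^{-1/2}$ show that the inclusions are proper. The last
two assertions follow from Corollary \ref{cor} and Theorem \ref{max}. \bl

Regarding the same function as a function of $d$ variables, we see that
$\HL(\C_+^d)=\OLA(\C_+^d)$ if and only if $d=1$.

\end{document}
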